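# An elementary proof of the rational exponents theorem for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a family $\mathcal F$ of $k$-hypergraphs, $ex(n,\mathcal F)$ denotes the largest number of edges in an $\mathcal F$-free $k$-hypergraph on $n$ vertices. Fitch showed that, for rational $r$, some finite $\mathcal F$ has $ex(n,\mathcal F)=\Theta(n^{k-r})$ exactly when $0\le r\le k-1$ or $r=k$. We give a short, self-contained proof. Two combinatorial operations on forbidden families reduce the theorem to the graph case, which is due to Bukh and Conlon. We then prove the graph case using only linear algebra and a union bound.

## 1. Introduction

**Definitions.** A *$k$-hypergraph* $G$ consists of a finite vertex set $V(G)$ and a collection of $k$-subsets of it, the *edges*. An *embedding* of $F$ in $G$ is an injection $V(F)\to V(G)$ taking edges to edges, and its image is a *copy* of $F$. The *link* of a vertex $v$ of $G$ is the $(k-1)$-hypergraph formed by the sets $e\setminus\{v\}$, where $e$ runs over the edges containing $v$.

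We call $G$ *$\mathcal F$-free* if it has no copy of a member of $\mathcal F$. The Turán number $ex(n,\mathcal F)$ is the largest number of edges in such a $G$ on $n$ vertices. Forbidden hypergraphs always have at least one edge. We also assume that they have no isolated vertices, since for a finite family these make no difference once $n$ is large.

It is an old question of Erdős which powers of $n$ can occur as the order of a Turán number.

In 1986, Frankl [9] realised every rational exponent at least 1, with a uniformity depending on the exponent. In 2015, Bukh and Conlon [4] realised every rational exponent between 1 and 2 by a finite family of graphs. They used Bukh's random algebraic method [2] and the Lang–Weil bound.

In 2016, Fitch [8] settled the problem for rational exponents in every uniformity. His proof builds a balanced hypertree, repeats the algebraic construction for $k$-hypergraphs, and obtains the upper bound by an entropy argument.

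In 2026, the graph case was strengthened to a single forbidden graph; see the account by Conlon et al. [6]. Liu and Dai [10] extended this to a single $k$-hypergraph for exponents between $k-1$ and $k$. Both lower bounds rest on Lang–Weil. Yang [13], adapting a dimension argument of Bukh [3], proved a version of the Bukh–Conlon lower bound without Lang–Weil, using transcendence degrees and Chevalley's theorem instead.

In this paper we prove Fitch's theorem without entropy, hypertrees or the theory of varieties. Every lemma we use is proved below. We begin with graphs.

**Theorem 1** (Bukh and Conlon). *For every rational $r$ with $0<r<1$, there is a finite family of graphs $\mathcal F$ with $ex(n,\mathcal F)=\Theta(n^{2-r})$.*

Section 2 defines $\mathcal F$ by gluing together copies of a tree of the kind used in [4].

Section 3 proves the lower bound. The random graph is that of [4], but the analysis is different. We view the copies of the tree as zeros of a system with as many equations as unknowns. Such a system always has boundedly many non-singular zeros, and a union bound shows that it is very unlikely to have many singular ones. This replaces both the Lang–Weil bound and the moment calculation of [4, 8].

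Section 4 proves the upper bound by the counting argument of [4].

Section 5 deduces the full result.

**Theorem 2** (Fitch). *Let $k\ge2$ and let $r$ be rational. There is a finite family of $k$-hypergraphs $\mathcal F$ with $ex(n,\mathcal F)=\Theta(n^{k-r})$ if and only if $0\le r\le k-1$ or $r=k$.*

The main step is Lemma 6, which raises both the uniformity and the exponent of any finite family by one. Because of it, no algebraic construction is needed for $k\ge3$. This lemma and the treatment of singular zeros in Section 3 appear to be new.

**Notation.** We write $\mathbb F_q$ for the field with $q$ elements. Degrees of polynomials are total degrees, and derivatives are formal. Implied constants may depend on $k$ and $r$, but not on $n$ or $q$.

### Polynomials

We need two standard facts. Both use the following observation. Given distinct points $y_1,\dots,y_N\in\mathbb F_q^m$, there are polynomials $L_1,\dots,L_N$ of degree less than $N$ with
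$$L_j(y_j)=1,\qquad L_j(y_i)=0\quad(i\ne j).$$
To construct $L_j$, take for each $i\ne j$ an affine function equal to 1 at $y_j$ and 0 at $y_i$, and multiply these together.

The first fact is Hermite interpolation. Independence of this kind also underlies Poonen's Bertini theorem [11].

**Lemma 1.** *Let $y_1,\dots,y_N\in\mathbb F_q^m$ be distinct, and let $f$ be a uniformly random polynomial over $\mathbb F_q$ in $m$ variables of degree at most $d$, where $d\ge2N$. Then the values and first partial derivatives of $f$ at these points are independent and uniform in $\mathbb F_q$.*

**Proof.** These quantities are linear in $f$, so it is enough to show that they can be prescribed arbitrarily. If $\ell$ is affine, then $L_j^2\ell$ has zero value and zero gradient at each $y_i$ with $i\ne j$. At $y_j$ it has value $\ell(y_j)$ and gradient $\nabla\ell+2\ell(y_j)\nabla L_j(y_j)$, and we can choose $\ell$ to make these anything we like. Now sum over $j$. $\square$

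A common zero of $m$ polynomials $g_1,\dots,g_m$ in the variables $z_1,\dots,z_m$ is *non-singular* if the Jacobian matrix $(\partial g_i/\partial z_j)$ is invertible there, and *singular* otherwise. The second fact is a weak form of Bézout's theorem. Elementary proofs of it were given by Wooley [12] and by Bafna, Sudan, Velusamy and Xiang [1].

**Lemma 2.** *If $g_1,\dots,g_m\in\mathbb F_q[z_1,\dots,z_m]$ have degree at most $d$, then they have at most $d^m$ non-singular common zeros in $\mathbb F_q^m$.*

**Proof.** Let $y_1,\dots,y_N$ be these zeros. For a vector $\alpha$ of $m$ non-negative integers, write $g^\alpha=\prod_i g_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$. We claim that the products $L_jg^\alpha$ are linearly independent.

Suppose that a non-trivial linear combination of them vanishes. Among the products with non-zero coefficient, choose $L_jg^\alpha$ with $|\alpha|$ least. Since $y_j$ is non-singular, after an affine change of variables we have $y_j=0$ and $g_i=z_i+(\text{terms of degree at least }2)$ for every $i$. For any $\beta$, the product $L_jg^\beta$ is then $z^\beta$ plus terms of degree greater than $|\beta|$. For $i\ne j$, the product $L_ig^\beta$ has only terms of degree greater than $|\beta|$. So the monomial $z^\alpha$ occurs in $L_jg^\alpha$ and in no other product of the combination, which is a contradiction.

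The products with $|\alpha|\le h$ have degree at most $dh+N$. Comparing dimensions gives
$$N\binom{h+m}{m}\le\binom{dh+N+m}{m},$$
and letting $h\to\infty$ gives $N\le d^m$. $\square$

## 2. The set of graphs

Write $r=a/b$ in lowest terms, so that $0<a<b$. Cut the sequence $1,2,\dots,ab$ into consecutive blocks in two ways: into $a$ *long blocks* of length $b$, and into $b$ *short blocks* of length $a$.

We define a tree $T$. Take one vertex for each long block, and call the set of these vertices $U$. Each short block meets one or two long blocks, and gives one edge:

- if it meets two long blocks, the edge joins the corresponding vertices;
- if it meets only one, the edge joins the corresponding vertex to a new leaf, called a *root*.

None of $b,2b,\dots,(a-1)b$ is divisible by $a$, so exactly one short block crosses each boundary between consecutive long blocks. Hence $U$ spans a path, and $T$ is a tree with $b$ edges, $b+1$ vertices and $b-a+1$ roots.

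For $1\le t\le ab$, let $u(t)$ be the vertex given by the long block containing $t$, and let $e(t)$ be the edge given by the short block containing $t$. By construction,
$$u(t)\in e(t)\quad\text{for every }t.\tag{1}$$
This property takes the place of the balancedness condition in [4, 8]. Here is the case $a=3$, $b=5$, with the roots drawn as stars.

```
 t      1  2  3  4  5  6  7  8  9 10 11 12 13 14 15        *      *      *
 u(t)  [     u1      ][     u2      ][     u3      ]     e1|    e3|    e5|
 e(t)  [  e1   ][  e2   ][  e3   ][  e4   ][  e5   ]       u1-----u2-----u3
                                                              e2     e4
```

**Definition.** Given a hypergraph $H$, a non-empty set $S\subseteq V(H)$ and an integer $p\geq 1$, let $H_S^p$ be the union of $p$ copies of $H$ that coincide on each vertex outside $S$ and are otherwise disjoint.

Put
$$s=b^2+b,\qquad d=2bs,\qquad p=d^{ab}+s.$$
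The family for Theorem 1 is
$$\mathcal F=\{T_S^p:\ \emptyset\ne S\subseteq U\}.$$

### 2.1 Counting extensions

The next lemma is the Erdős–Rado sunflower argument [7], applied to embeddings. We state it for hypergraphs because we use it again in Section 5.

**Lemma 3.** *Let $H$ and $G$ be $k$-hypergraphs, let $W\subseteq V(H)$ and let $p\ge1$. Suppose that $G$ has no copy of $H_S^p$ for any non-empty $S\subseteq W$. Then, for every $S\subseteq W$, each map $V(H)\setminus S\to V(G)$ extends to at most $(p|W|^2)^{|S|}$ embeddings of $H$ in $G$.*

**Proof.** We use induction on $|S|$, the empty case being trivial. Take a maximal collection of extensions under which the images of $S$ are pairwise disjoint. It has fewer than $p$ members, since otherwise $G$ would contain $H_S^p$. So these images cover a set $B$ of at most $p|S|$ vertices.

By maximality, every extension sends some $u\in S$ into $B$. There are at most $p|W|^2$ choices for $u$ and its image. For each choice, apply the induction hypothesis to $S\setminus\{u\}$. $\square$

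## 3. The lower bound

Let $n$ be large, and let $q$ be the largest power of 2 with $2q^b\le n$, so that $q^b=\Theta(n)$. Choose independent, uniformly random polynomials $f_0,\dots,f_{a-1}$ over $\mathbb F_q$, in $2b$ variables and of degree at most $d$.

Let $X$ be the bipartite graph whose left and right sides are copies of $\mathbb F_q^b$, in which a left vertex $x$ is joined to a right vertex $x'$ when
$$f_0(x,x')=\dots=f_{a-1}(x,x')=0.$$
Each such pair is an edge with probability $q^{-a}$, so the expected number of edges is $q^{2b-a}$.

**Copies of $T$ as zeros of a square system.** Fix a non-empty $S\subseteq U$. Put $I=\{t:u(t)\in S\}$ and $m=|I|=b|S|$.

A *frame* consists of one of the two proper left/right colourings of $T$, together with a point of $\mathbb F_q^b$ for each vertex of $T$ outside $S$. There are at most $b$ such vertices, so there are at most $2q^{b^2}$ frames.

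Given a frame, a vector $z=(z_t)_{t\in I}\in\mathbb F_q^m$ places the remaining vertices: $u\in S$ goes to the point whose coordinates, in order, are the $b$ entries $z_t$ with $u(t)=u$. Each edge $e$ of $T$ then gives a point $y_e(z)\in\mathbb F_q^{2b}$, namely the position of its left end followed by that of its right end. Define
$$g_t(z)=f_{t\bmod a}\big(y_{e(t)}(z)\big)\qquad(t\in I).$$
These are $m$ polynomials of degree at most $d$ in $m$ variables. We call them the *system* of the frame. If the placement given by $z$ is an embedding of $T$ in $X$, then $z$ is a zero of the system.

Call vectors $z^1,z^2,\dots$ *separated* if the points $y_e(z^j)$ are all distinct, as $j$ varies and $e$ runs over the edges of $T$ meeting $S$. This condition does not involve the random polynomials.

**Lemma 4.** *Fix a frame and separated vectors $z^1,\dots,z^s$. The probability that all of them are singular zeros of the system is at most $(mq^{-m-1})^s$.*

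**Proof.** There are at most $bs$ points $y_e(z^j)$ with $e$ meeting $S$. By Lemma 1, the values and first partial derivatives of $f_0,\dots,f_{a-1}$ at these points are independent and uniform.

By (1), the edge $e(t)$ meets $S$ for every $t\in I$. The value $g_t(z^j)$ and row $t$ of the Jacobian at $z^j$ involve only the polynomial $f_{t\bmod a}$ at the point $y_{e(t)}(z^j)$. Different pairs $(j,t)$ give different combinations of polynomial and point, because the vectors are separated and the numbers in a short block are distinct modulo $a$.

In row $t$, the entry in column $t'$ is zero if $u(t')\notin e(t)$. Otherwise $z_{t'}$ is one of the $2b$ coordinates of $y_{e(t)}(z)$, and the entry is the corresponding partial derivative of $f_{t\bmod a}$. Different columns use different partial derivatives.

So, apart from the Jacobian entries forced to be zero, all the values $g_t(z^j)$ and all the entries of the $s$ Jacobians are independent and uniform. By (1), no diagonal entry is forced to be zero.

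Each Jacobian is therefore singular with probability at most $m/q$. Indeed, reveal its off-diagonal entries first, and then its diagonal entries in order. If the leading principal minor of order $i-1$ is non-zero, then exactly one value of the $i$th diagonal entry makes the minor of order $i$ vanish. (The minor of order 0 is 1.) So each of the $m$ leading minors is the first to vanish with probability at most $1/q$.

Thus each $z^j$ is a singular zero with probability at most $q^{-m}\cdot m/q$, and these $s$ events are independent. $\square$

**Lemma 5.** *The graph $X$ is $\mathcal F$-free with probability $1-O(q^{-b})$.*

**Proof.** Suppose that $X$ contains $T_S^p$. The $p$ copies of $T$ share a root, so they all have the same left/right colouring. They therefore give one frame and $p$ zeros of its system. These zeros are separated, because the edges meeting $S$ in the $p$ copies are distinct edges of $X$.

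By Lemma 2, at most $d^m\le d^{ab}=p-s$ of the zeros are non-singular. So some frame has $s$ separated singular zeros. By Lemma 4 and a union bound over frames and $s$-tuples of vectors, this has probability at most
$$2q^{b^2}\cdot q^{ms}\cdot(mq^{-m-1})^s=2m^sq^{b^2-s}=O(q^{-b}).$$
Summing over the fewer than $2^a$ sets $S$ proves the lemma. $\square$

Since $X$ has at most $q^{2b}$ edges, the outcomes that are not $\mathcal F$-free contribute $O(q^b)$ to the expected number of edges. As $a<b$, this is $o(q^{2b-a})$. Hence some $\mathcal F$-free outcome has at least $(1-o(1))q^{2b-a}$ edges. Adding isolated vertices to it gives
$$ex(n,\mathcal F)=\Omega(n^{2-a/b}).$$

## 4. The upper bound

Let $G$ be an $\mathcal F$-free graph with $n$ vertices and $\delta n$ edges. We may assume that $\delta>b$. Repeatedly delete vertices of degree less than $\delta$. This cannot remove all the edges, so we are left with a subgraph $G'$ on $n'\ge1$ vertices with minimum degree at least $\delta$.

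Embed $T$ in $G'$ one vertex at a time, with each new vertex adjacent to an earlier one. There are $n'$ choices for the first vertex and at least $\delta-b$ for each of the other $b$. On the other hand, by Lemma 3 with $W=S=U$, each placement of the $b-a+1$ roots extends to at most $c=(pa^2)^a$ embeddings. Hence
$$n'(\delta-b)^b\le c\,(n')^{b-a+1}.$$
This gives $\delta\le b+c^{1/b}n^{1-a/b}$, so $ex(n,\mathcal F)=O(n^{2-a/b})$. Together with Section 3, this proves Theorem 1. $\square$

## 5. The case where $k\ge3$

In the next two lemmas, $\mathcal F$ is any non-empty finite family of $k$-hypergraphs, where $k\ge2$. The first lemma raises the exponent by one. Summing over links, as we do for its upper bound, is standard for suspensions [5]. The new point is to forbid only those edges that are obstructed at every one of their vertices, which makes the lower bound immediate.

**Lemma 6.** *There is a finite family $\mathcal F'$ of $(k+1)$-hypergraphs such that*
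$$\lfloor n/2\rfloor\, ex(\lceil n/2\rceil,\mathcal F)\le ex(n,\mathcal F')\le n\, ex(n,\mathcal F).$$

**Proof.** Let $e$ be an edge of a $(k+1)$-hypergraph, and let $v\in e$. Say that $e$ is *blocked at $v$* if $e\setminus\{v\}$ is an edge of a copy of some member of $\mathcal F$ in the link of $v$.

Let $M$ be the largest number of edges in a member of $\mathcal F$. Let $\mathcal F'$ consist of all $(k+1)$-hypergraphs with at most $(k+1)M$ edges, and no isolated vertices, in which some edge is blocked at all of its vertices. Up to isomorphism, this family is finite.

Being blocked at one vertex is witnessed by at most $M$ edges, and is preserved when edges are added. So a $(k+1)$-hypergraph is $\mathcal F'$-free if and only if each of its edges has a vertex at which it is not blocked.

For the upper bound, let $G$ be $\mathcal F'$-free on $n$ vertices. Assign each edge to a vertex at which it is not blocked. For each $v$, the sets $e\setminus\{v\}$ with $e$ assigned to $v$ form an $\mathcal F$-free $k$-hypergraph. So at most $ex(n,\mathcal F)$ edges are assigned to each vertex.

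For the lower bound, take an extremal $\mathcal F$-free $k$-hypergraph $H$ on $\lceil n/2\rceil$ vertices and a set $Z$ of $\lfloor n/2\rfloor$ new vertices. Take as edges all sets $e\cup\{w\}$ with $e$ an edge of $H$ and $w\in Z$. The link of each $w\in Z$ is $H$, so no edge is blocked at its vertex in $Z$. $\square$

The second lemma keeps the exponent fixed. It is a simpler variant of [8, Lemma 9]. The *suspension* of a hypergraph is obtained by adding one new vertex, the *apex*, to every edge.

**Lemma 7.** *There is a finite family $\mathcal F''$ of $(k+1)$-hypergraphs such that*
$$ex(n-1,\mathcal F)\le ex(n,\mathcal F'')\le(k+1)\,ex(n,\mathcal F).$$

**Proof.** Let $\mathcal F''$ consist of the suspensions of the members of $\mathcal F$, together with the hypergraph formed by two disjoint edges.

In an $\mathcal F''$-free hypergraph every link is $\mathcal F$-free, so every vertex lies in at most $ex(n,\mathcal F)$ edges. The $k+1$ vertices of any one edge meet all the edges, and the upper bound follows.

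For the lower bound, let $G$ be the suspension, with apex $w$, of an extremal $\mathcal F$-free $H$ on $n-1$ vertices. It has no two disjoint edges. Suppose that it has a copy of the suspension of some $F\in\mathcal F$, with apex $v$. Every edge of this copy contains both $v$ and $w$. Exchanging these two vertices, if they differ, fixes each such edge, so we may assume that $v=w$. But then $H$ contains $F$, a contradiction. $\square$

We now prove Theorem 2. Call $\alpha$ a *$k$-exponent* if $ex(n,\mathcal F)=\Theta(n^\alpha)$ for some finite family $\mathcal F$ of $k$-hypergraphs.

**The cases $0\le r\le k-1$ and $r=k$ are possible.** We show by induction on $k$ that $0$ and all rationals in $[1,k]$ are $k$-exponents.

For $k=2$, Theorem 1 covers the rationals strictly between 1 and 2. Forbidding both graphs with two edges gives exponent 0. Forbidding two disjoint edges gives exponent 1, and forbidding a triangle gives exponent 2.

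By Lemmas 6 and 7, if $\alpha$ is a $k$-exponent, then both $\alpha+1$ and $\alpha$ are $(k+1)$-exponents. Since $[1,k+1]=[1,k]\cup[2,k+1]$ for $k\ge2$, the induction is complete.

**All other cases are impossible.** A Turán number is an integer between $0$ and $n^k$, which rules out $r<0$ and $r>k$. For the remaining range we use sunflowers, as in [8].

Suppose that $ex(n,\mathcal F)=\Theta(n^{k-r})$ with $k-1<r<k$. Then $ex(n,\mathcal F)=o(n)$, so there is an integer $p$ with $ex(kp,\mathcal F)<p$. Let $H$ be a single edge. For each non-empty $S\subseteq V(H)$, the hypergraph $H_S^p$ has $p$ edges and at most $kp$ vertices, so it contains a member of $\mathcal F$.

An $\mathcal F$-free hypergraph therefore contains no $H_S^p$. By Lemma 3 with $W=S=V(H)$, it has at most $(pk^2)^k$ edges. So $ex(n,\mathcal F)$ is bounded, contradicting $r<k$. This completes the proof of Theorem 2. $\square$
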